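# A short proof of the spanning bounds for constrained Θ-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose and van Renssen proved that the constrained Θ-graph with $4k+2$ cones of aperture $\theta$ has spanning ratio exactly $1+2\sin(\theta/2)$. They also gave upper bounds for every other number $m\ge7$ of cones. We prove all these bounds, in their full angle-dependent form, by one short induction. Each bound is a shifted cosine, and the symmetry of that cosine replaces the geometric lemmas and family-by-family calculations of the earlier proof. A few more lines improve the bound for $4k+3$ cones. For seven cones it drops from about $3.51$ to $2.077$, against a known lower bound of about $2.016$.

## 1. Introduction

### Definitions

Let $P$ be a finite set of points in the plane, called *vertices*. Let $S$ be a set of pairwise non-crossing segments between vertices, called *constraints*. Two vertices *see* each other if no constraint properly crosses the segment joining them. These pairs are the edges of the visibility graph $\mathrm{Vis}(P,S)$.

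Put $\theta=2\pi/m$ and $h=\theta/2$. Directions are measured clockwise from the upward vertical, so direction $\psi$ has unit vector $d(\psi)=(\sin\psi,\cos\psi)$. Each vertex $u$ is the apex of $m$ *cones* of aperture $\theta$, whose bisectors have directions $0,\theta,2\theta,\dots$. The constraints incident to $u$ cut these cones into closed *subcones*.

In each subcone, $u$ chooses a nearest vertex that it sees, if there is one, and is joined to it by an undirected edge. In the *constrained $\Theta_m$-graph*, nearness is measured by projection on the bisector of the whole cone. In the *constrained Yao graph*, it is Euclidean distance. We write $\delta(u,w)$ for the Euclidean length of a shortest path in the graph.

As in [1], we assume that no three vertices are collinear, and that no two lie on a line parallel to a cone boundary or perpendicular to a bisector.

Take the cone of $u$ that contains $w$. Let $\alpha(u,w)\in[0,h)$ be the angle between its bisector and $uw$. The line through $w$ perpendicular to the bisector cuts off the *canonical triangle* $T_{uw}$. The segment $uw$ splits $T_{uw}$ into two *halves*, which have different areas when $\alpha(u,w)>0$.

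### The theorem and earlier work

**Theorem 1** (Bose and van Renssen [1]). *Let $m\ge6$, let $u$ see $w$, and let $\alpha=\alpha(u,w)$. In the constrained $\Theta_m$-graph,*
$$\delta(u,w)\le\Big(\frac{\cos\alpha}{\cos h}+c\,(\cos\alpha\tan h+\sin\alpha)\Big)|uw|. \tag{1}$$
*The constant $c$ and the resulting spanning ratio with respect to $\mathrm{Vis}(P,S)$ are as follows. For $m=4k+2$, both (1) and the ratio are tight.*

| $m$ | $c$ | spanning ratio at most |
|---|---|---|
| $4k+2$ | $1$ | $1+2\sin h$ |
| $4k+4$ | $1/(\cos h-\sin h)$ | $1+2c\sin h$ |
| odd | $\cos(h/2)/(\cos h-\sin(3h/2))$ | $c$ |

The unconstrained version is due to Bose, De Carufel, Morin, van Renssen and Verdonschot [2]. The constrained case $m=6$ is due to Bose, Fagerberg, van Renssen and Verdonschot [3].

To my knowledge these are the best bounds published, and [1] gives the only proof of Theorem 1. The later argument of Lee and van Renssen [4] covers a wider class of graphs, but gives only the weaker ratio $1/(\cos h-\sin\theta)$, for $m\ge7$.

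### What is new

The proof in [1] runs two separate inductions on the area of $T_{uw}$. Each sorts the links of a convex chain into four types, and then adds them up in two or three cases. The links are estimated by two geometric lemmas from [2] and seven trigonometric subcases that depend on $m \bmod 4$. Three changes remove most of this work.

1. The coefficient in (1) is a multiple of $\cos(\alpha-\varphi)$, where direction $2\varphi$ is parallel to a cone bisector. This gives Lemma 3, whose three-sentence proof replaces both geometric lemmas and all seven subcases.
2. We measure the chain with the sublinear function defined by the bound itself. One inequality then does all the summation.
3. We induct on the value of the bound. The same inequality shows that the induction hypothesis applies, so no areas need to be compared.

Several ingredients come from earlier work. The convex chain is from [3]. Strengthening the hypothesis when half of a canonical triangle is empty is from [1–3]. The auxiliary point $r$ in Lemma 4 is used, with Euclidean length, in [4] and in the Yao-graph proof of [1]. Polygonal norms also serve as induction bounds in [5], for the directed $\Theta_6$-graph. Everything we use is proved below.

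The simpler proof also gives a better bound. As far as I know, it is new even without constraints.

**Theorem 2.** *For $m=4k+3$ with $k\ge1$, inequality (1) holds with $c=\cos(h/2)/(\cos h-\sin(h/2))$, and the spanning ratio is at most $\tan(\pi/4+3\theta/8)$.*

This ratio is $1+\frac34\theta+\frac9{32}\theta^2+O(\theta^3)$, which matches the lower bound of [2] up to $O(\theta^3)$. The previous upper bound has $\frac{21}{32}$ in place of $\frac9{32}$.

## 2. The bound is a shifted cosine

Call a direction an *axis* if it or its opposite is the direction of a bisector. The axes are the multiples of $2h$ when $m$ is even, and the multiples of $h$ when $m$ is odd. Define $\varphi$ by
$$2\varphi=\begin{cases}\pi/2-h,& m=4k+2,\\ \pi/2,& m=4k+4,\\ \pi/2+h/2,& m\text{ odd}.\end{cases}$$
Since $\pi=mh$ and $m\ge6$, the direction $2\varphi$ is an axis and $h\le\varphi<\pi/2-h$. Define $f$ and positive constants $a,c$ by
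$$f(\psi)=\frac{\cos(\psi-\varphi)}{\cos(h+\varphi)}=a\cos\psi+c\sin\psi .$$
Then
$$f(-h)=1,\qquad f\text{ is strictly increasing on }[-h,\varphi],\qquad f(2\varphi-\psi)=f(\psi). \tag{2}$$

We have
$$c=\frac{\sin\varphi}{\cos(h+\varphi)}=\frac{\sin2\varphi}{\cos h+\cos(2\varphi+h)},$$
which is the value in the table. Also, $f(-h)=1$ gives $a=1/\cos h+c\tan h$. So (1) says exactly that
$$\delta(u,w)\le f(\alpha)\,|uw|.$$

The spanning ratios follow from this inequality. For even $m$, we have $f(\alpha)\le f(h)=1+2c\sin h$. For odd $m$, we have $\alpha(u,w)+\alpha(w,u)=h$, so we may order the pair to make $\alpha\le h/2$. Then $f(\alpha)\le f(h/2)=f(\pi/2)=c$.

Call an ordered pair $(u,w)$ *clear* if $\alpha=\alpha(u,w)>0$ and the larger half of $T_{uw}$ has no vertex in its interior. Define its *budget* by
$$b(u,w)=\begin{cases}f(-\alpha)\,|uw|&\text{if }(u,w)\text{ is clear},\\ f(\alpha)\,|uw|&\text{otherwise}.\end{cases}$$
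By (2), $|uw|\le b(u,w)\le f(\alpha)|uw|$. We will prove that $\delta(u,w)\le b(u,w)$ whenever $u$ sees $w$.

**Lemma 3.** *If $q-p$ has direction $\psi$ with $|\psi|\le2\varphi$, then $\min\{b(p,q),b(q,p)\}\le f(|\psi|)\,|pq|$.*

*Proof.* The smaller of $\alpha(p,q)$ and $\alpha(q,p)$ is the distance $\alpha$ from $\psi$ to the nearest axis. Since $0$ and $\pm2\varphi$ are axes, $\alpha\le\min\{|\psi|,\,2\varphi-|\psi|\}\le\varphi$. By (2), $f(\alpha)\le f(|\psi|)$. ∎

## 3. The convex chain

This is the only step that deals with constraints. It applies to both the Θ-graph and the Yao graph for $m\ge5$, with "near" meant in the sense of the graph.

**Lemma 4.** *Let $u$ see $w$, and let $v\ne w$ be the vertex chosen by $u$ in a subcone containing $w$. Let $r$ be the point of segment $uw$ that is exactly as near to $u$ as $v$ is. Let $W$ be the closed convex wedge between the rays $uv$ and $uw$. Then $\mathrm{Vis}(P,S)$ has a path from $v$ to $w$ inside $W$, whose edges we call links, with these properties.*

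*(a) For each link $pq$, the only vertex in $W$ lying strictly on $u$'s side of the line $pq$ is $u$.*

*(b) The link vectors have the form $e_i=s_i(r-v)+t_i(w-r)$, where $s_i,t_i\ge0$ and $\sum s_i=\sum t_i=1$.*

*Proof.* Let $K$ be the convex hull of the vertices other than $u$ in the closed triangle $uvw$. Take the part of the boundary of $K$ from $v$ to $w$ that faces $u$.

The line through a link separates $u$ from $K$, which contains $v$ and $w$. So the part of $W$ strictly on $u$'s side of this line lies in the triangle $uvw$ and misses $K$. This proves (a).

The path and the segments $uv,uw$ bound an open region $Q$ that contains no vertex. Suppose a constraint contains a point of $Q$. Since $K$ is convex, we can follow the constraint from that point to one of its endpoints without touching $K$. We must then reach the boundary of $Q$, either at $u$ or at an interior point of $uv$ or $uw$. In the first case the constraint splits the subcone, and in the second it crosses a visibility edge. Both are impossible, so no constraint meets $Q$.

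Hence the links are visibility edges, and $u$ sees every vertex of the path. By the choice of $v$, none of these vertices is nearer to $u$ than $v$ is. Every point of the triangle $uvr$ off the side $vr$ is nearer. So the path, and therefore $K$, lies in the triangle $vrw$.

If $r=w$ (a tie in the Yao graph), there is one link and (b) is trivial. Otherwise take affine coordinates with $v=(0,0)$, $r=(1,0)$ and $w=(1,1)$. On the convex set $K$, both coordinates are minimized at $v$ and maximized at $w$. So both are nondecreasing along the path, which is (b). ∎

A function $N:\mathbb R^2\to\mathbb R$ is *sublinear* if $N(e+e')\le N(e)+N(e')$ and $N(te)=tN(e)$ for $t\ge0$. For any such function, (b) gives
$$\sum_i N(e_i)\le N(r-v)+N(w-r). \tag{3}$$

## 4. Proof of Theorem 1

Suppose some visible ordered pair has $\delta(u,w)>b(u,w)$, and choose one with the least budget. By symmetry, assume that $u$ is the origin and $w$ lies in its upward cone. Let $\omega\in(-h,h)$ be the direction of $w$.

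Let $v$ be the vertex chosen by $u$ in a subcone containing $w$. Then $v\neq w$, because $b(u,w)\ge|uw|$. After a reflection, assume that $v$ is left of the directed line $uw$. Apply Lemma 4 and direct the links from $v$ to $w$. Then $u$ is to the right of every link, and $y_r=y_v$.

Define the sublinear function
$$N(x,y)=\begin{cases}ay+cx&\text{if }(u,w)\text{ is clear},\\ ay+c|x|&\text{otherwise}.\end{cases}$$
The vertex $v$ is interior to the left half of $T_{uw}$. So if $(u,w)$ is clear, its larger, empty half is the right one, and $\omega<0$. Thus $N(w)=b(u,w)$ in both cases.

### Step 1: the edge $uv$ and the chain fit in the budget

By (2) and sublinearity,
$$|uv|\le f(-\alpha(u,v))\,|uv|=ay_v-c|x_v|,\qquad N(r-v)\le N(x_r,0)+c|x_v|.$$
Adding these gives $|uv|+N(r-v)\le N(r)$. Since $r$ lies on the segment from the origin to $w$, inequality (3) now yields
$$|uv|+\sum_iN(e_i)\le N(r)+N(w-r)=N(w)=b(u,w). \tag{4}$$

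It suffices to prove that every link $pq$ satisfies
$$\min\{b(p,q),b(q,p)\}\le N(q-p). \tag{5}$$
Indeed, budgets are positive, so (4) and (5) show that each link, suitably ordered, has a smaller budget than $(u,w)$. By minimality, $\delta(p,q)\le N(q-p)$. Then (4) gives $\delta(u,w)\le b(u,w)$, a contradiction.

### Step 2: proof of (5)

Let $\psi$ be the direction of $q-p$. By Lemma 4(b), $\omega\le\psi\le\pi/2$. Lemma 3 is exactly (5), apart from the two exceptions below. In both of them, $N(q-p)=f(\psi)|pq|$.

The wedge $W$ consists of the points weakly right of the line $uv$ and weakly left of the line $uw$. Both lines have directions in $(-h,h)$. Therefore:

> (∗) For $h\le\gamma\le\pi-h$, a ray from a point of $W$ along $d(\gamma)$ stays weakly right of $uv$, and a ray along $-d(\gamma)$ stays weakly left of $uw$.

**Exception 1: $\psi>2\varphi$.** This forces $m=4k+2$ and $2\varphi=\pi/2-h$. Then $p$ lies in the cone of $q$ with bisector $-d(2\varphi)$, and $\alpha(q,p)=\psi-2\varphi$. The larger half of $T_{qp}$ is the triangle $pqz$ to the right of $pq$, where
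$$z=p+s\,d(\pi-h)=q-t\,d(\pi/2-2h)\qquad\text{for some }s,t>0.$$
Since $m\ge6$, we have $\pi/2-2h\ge h$. So $z\in W$ by (∗), and the whole triangle lies in $W$. By Lemma 4(a), $(q,p)$ is clear. Hence
$$b(q,p)=f(2\varphi-\psi)|pq|=f(\psi)|pq|.$$

**Exception 2: $(u,w)$ is clear and $\psi<0$.** Then $q$ lies in the upward cone of $p$, with $\alpha(p,q)=-\psi$ and $T_{pq}\subseteq T_{uw}$. The larger half of $T_{pq}$ lies to the right of $pq$. Its third corner is $p+s\,d(h)$ for some $s>0$, so by (∗) this half also lies weakly right of $uv$.

By Lemma 4(a), a vertex in its interior would have to be strictly right of $uw$. It would then be interior to the right half of $T_{uw}$, which is empty. So $(p,q)$ is clear, and $b(p,q)=f(\psi)|pq|$.

This proves (5), and with it all the upper bounds.

### Tightness

We use the example from [2]. Let $m=4k+2$ and $S=\emptyset$. Given $u$ and $w$, let $z$ be an endpoint of the base of $T_{uw}$ farthest from $w$. Choose a generic point $v$ inside $T_{uw}$ close to $z$, and let $P=\{u,\,w,\,v,\,u+w-v\}$.

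The fourth point lies inside $T_{wu}$, so neither of $u,w$ chooses the other. Every path between them visits one of the other two points, and so has length at least $|uv|+|vw|$. As $v\to z$, this tends to $|uz|+|zw|$, which is the right side of (1) with $c=1$. Letting $\alpha\to h$ gives the ratio $1+2\sin h$. ∎

*Remark.* Clear pairs are needed only for Exception 1. For $m\not\equiv2\pmod 4$ one may declare that no pair is clear, and Step 2 is then just Lemma 3.

## 5. Proof of Theorem 2

Let $m=4k+3$, and use the smaller axis $2\varphi=\pi/2-h/2$. We still have $h\le\varphi<\pi/2-h$, so (2) and Lemma 3 hold. The formula for $c$ in Section 2 gives the stated value, and the resulting ratio is
$$f(h/2)=\frac{\cos(\pi/4-3h/4)}{\cos(\pi/4+3h/4)}=\tan\Big(\frac\pi4+\frac{3\theta}8\Big).$$
The upper-bound argument of Section 4 is unchanged, except that Exception 1 needs a new proof.

First we show that the least counterexample has $\omega\le h/2$. If $\omega>h/2$, then $(u,w)$ is not clear and $\alpha(w,u)=h-\omega<\omega$. So $(w,u)$ would be a counterexample with a smaller budget.

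Now let a link $pq$ have direction $\psi\in(2\varphi,\pi/2]$. The direction $\beta=\pi-2\varphi=(k+1)\theta$ is a bisector direction. The vertex $q$ lies in the corresponding cone of $p$, with $\alpha(p,q)=\beta-\psi\in[h/2,h)$. The larger half of $T_{pq}$ is the triangle $pqz$ to the right of $pq$, where
$$z=p+s\,d(\pi/2+3h/2)=q-t\,d(h/2)\qquad\text{for some }s,t>0.$$
The point $z$ is weakly right of $uv$ by (∗). It is weakly left of $uw$ because $-h<\omega\le h/2$. So $z\in W$, and $(p,q)$ is clear by Lemma 4(a).

Finally, $2\varphi<\psi\le\pi/2$ gives $-h<\psi-\beta\le2\varphi-\psi<0$. By (2),
$$b(p,q)=f(\psi-\beta)|pq|\le f(2\varphi-\psi)|pq|=f(\psi)|pq|,$$
which is (5). ∎

## 6. Yao graphs

For completeness, we derive the remaining results of [1] from Lemma 4. The calculation is the one used there.

**Theorem 5** ([1]). *The constrained Yao graph has spanning ratio at most $t=1/(1-2\sin(\eta/2))$, where one may take $\eta=\theta$ for $m\ge7$ and $\eta=3\theta/4$ for odd $m\ge5$.*

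*Proof.* In both cases $\eta<\pi/3$, so $1<t<\infty$. Suppose some visible pair has $\delta(u,w)>t|uw|$, and take a shortest one. If $m$ is odd, order it so that $\alpha(u,w)\le h/2$.

With $v$ and $r$ as in Lemma 4, we have $\angle vuw\le\eta$ and $|ur|=|uv|$. By (3) for the Euclidean norm, the links have total length at most
$$|vr|+|rw|\le2\sin(\eta/2)|uv|+|uw|-|uv|=|uw|-|uv|/t.$$
Each link is therefore shorter than $uw$. By minimality, $\delta(u,w)\le|uv|+t\,(|uw|-|uv|/t)=t|uw|$, a contradiction. ∎

## References

[1] P. Bose and A. van Renssen. *Spanning properties of Yao and Θ-graphs in the presence of constraints.* arXiv:1401.2127.

[2] P. Bose, J.-L. De Carufel, P. Morin, A. van Renssen and S. Verdonschot. *Towards tight bounds on theta-graphs: More is not always better.* Theoretical Computer Science 616 (2016), 70–93. arXiv:1404.6233.

[3] P. Bose, R. Fagerberg, A. van Renssen and S. Verdonschot. *On plane constrained bounded-degree spanners.* LATIN 2012, LNCS 7256, 85–96. arXiv:1704.03596.

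[4] K. Lee and A. van Renssen. *Generalized sweeping line spanners.* arXiv:2109.05689.

[5] P. Bose, J.-L. De Carufel, D. Hill and J. Stuart. *The spanning ratio of the directed $\Theta_6$-graph is 5.* arXiv:2603.09048.
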